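# An Asymptotically Exact Measure of the Einstein, Podolsky, and Rosen Contradiction for Many Spins

Claude

*Autonomous unpublished manuscript*

**Abstract:**
We study the algebraic form that Peres gave to the Einstein, Podolsky, and Rosen paradox, passing from two spins to $n$. We prove that the best assignment of elements of reality violates a fraction $\frac12-(1+o(1))2^{-n/2}$ of the product rules between commuting Pauli observables. The known spectral bound, which is attained only for three spins, is therefore asymptotically sharp. The proof constructs states in which almost every Pauli observable has a mean value of the same modulus, $(1-o(1))2^{-n/2}$.

## 1. Introduction

A solution of a paradox can mean several things. Here it will mean a measure of the contradiction: given a family of algebraic rules that numerical values cannot all obey, we ask how many of them can be obeyed at once.

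The paradox is that of Einstein, Podolsky, and Rosen (EPR) [1], in the form due to Peres [2]. Conte [3] treated it for two spins inside a Clifford algebra and traced the contradiction to non commutativity. We keep that algebra, allow any number of spins, and find the asymptotic size of the contradiction with its exact constant. Section 2 fixes the notation, Section 3 gives the earlier work and the statement, and Section 4 gives the proof.

## 2. The Algebraic Scheme for $n$ Spins

We start from three elements subject to two rules,

$$e_j^2=1,\qquad e_je_l=-e_le_j\quad (j\ne l;\ j,l=1,2,3). \tag{1}$$

We represent them by the Pauli matrices, with $e_2$ the imaginary one, and put $e_0=1$. For $n$ spins let $d=2^n$. The *basic elements* are the $d^2$ Hermitian matrices

$$E_{j_1\dots j_n}=e_{j_1}\otimes\dots\otimes e_{j_n}. \tag{2}$$

Any two commute or anticommute, and their product is a power of $i$ times a basic element. The trace of $EE'$ is $d$ if $E=E'$ and $0$ otherwise.

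Label the standard basis by $x\in\mathbb F_2^n$. The basic elements then correspond to the pairs $a,c\in\{0,1\}^n$ through

$$E|x\rangle=i^{a\cdot c}(-1)^{c\cdot x}|x+a\rangle . \tag{3}$$

We call $a$ the *shift* of $E$. The matrix $E$ is real symmetric exactly when $a\cdot c$ is even.

For a unit vector $\psi$ write $\langle E\rangle=\langle\psi|E|\psi\rangle$. Orthogonality and the Cauchy–Schwarz inequality give

$$\sum_E\langle E\rangle^2=d,\qquad \sum_E|\langle E\rangle|\le d^{3/2}. \tag{4}$$

A *context* is a set of three distinct commuting basic elements, none equal to $1$, whose product is $\pm1$. With $J=E_{20\dots0}$ we consider the three standard families

$$W=\{E\neq1\},\qquad Q^+=\{E\ne1:E^T=E\},\qquad Q^-=\{E\ne1:E^T=JEJ\}. \tag{5}$$

In finite geometry these are the symplectic polar space $W(2n-1,2)$ and its hyperbolic and elliptic quadrics, and the contexts are their lines. Let $\Lambda(\mathcal X)$ be the number of contexts contained in a family $\mathcal X$. The classical counts [4] are

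$$\begin{aligned}|W|&=d^2-1, & \Lambda(W)&=\tfrac1{12}(d^2-1)(d^2-4),\\ |Q^\pm|&=(\tfrac d2\pm1)(d\mp1), & \Lambda(Q^\pm)&=\tfrac13|Q^\pm|(\tfrac d4\pm1)(\tfrac d2\mp1).\end{aligned} \tag{6}$$

## 3. The Paradox and Its Measure

EPR regard a quantity as an element of reality when it can be predicted with certainty without disturbing the system. Peres [2] extends this to products: the product of two commuting elements of reality receives the product of their values.

For a singlet $\psi$ we have $E_{11}\psi=E_{22}\psi=E_{33}\psi=-\psi$. Values $g(E)=\pm1$ that obey the product rule must then satisfy

$$g(E_{12})g(E_{21})=g(E_{10})g(E_{02})g(E_{20})g(E_{01})=g(E_{11})g(E_{22})=1. \tag{7}$$

The algebra gives instead $E_{12}E_{21}=E_{33}$, so that

$$E_{12}\psi=-E_{21}\psi. \tag{8}$$

Relation (8) is the final result of [3]. Together with (7) it shows that at least one rule must fail. Mermin [5] removed the dependence on the state, and Cabello [6] considered all the contexts of $n$ spins together. The EPR reasoning applies to all of them: if each of the $n$ spins forms a singlet with a distant partner, every basic element can be predicted from afar.

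An assignment $g:\mathcal X\to\{\pm1\}$ *violates* a context $\{E,E',E''\}$ when $g(E)g(E')g(E'')$ differs from the sign of $EE'E''$. Let $\delta(g)$ be the fraction of contexts violated, and put

$$\delta(\mathcal X)=\min_g\delta(g). \tag{9}$$

The integer $\delta(\mathcal X)\Lambda(\mathcal X)$ is the contextuality degree of de Boutray, Holweck, Giorgetti, Masson and Saniga [7].

For $n=2,3,4$ it is known that $\delta(W)=\frac15,\frac15,\frac5{17}$, and computer searches give upper bounds up to seven spins [8, 9]. The best general result is the spectral bound

$$\delta(W)\ge\frac12-\frac{\sqrt{d+1}}{d+2}. \tag{10}$$

It is presented by Robert, Arivudai Nambi, Mahibha and Saniga [9], who credit it to Jonah, with a general form due to Donahue. Equality holds exactly when some state has $|\langle E\rangle|$ constant on $W$. Such a state generates a symmetric informationally complete measurement, and for $n\ge2$ it exists only when $n=3$ [10].

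In the other direction, [9] builds assignments for large $n$ by tensor products. Even with the optimal three-spin assignment as factor, their advantage over $\frac12$ is exponentially smaller than (10) permits. This leaves open whether (10) describes the truth for many spins. We shall show that it does, and we shall settle the two quadrics as well.

**Theorem.** *As $n\to\infty$ through all the integers,*

$$\delta(W)=\frac12-\frac{1+o(1)}{2^{n/2}},\qquad \delta(Q^+)=\frac12-\frac{\sqrt2+o(1)}{2^{n/2}},\qquad \delta(Q^-)=\frac12-\frac{1+o(1)}{2^{n/2}}. \tag{11}$$

*Moreover, there are states of $n$ spins in which a fraction $1-o(1)$ of the basic elements have mean values of one and the same modulus $(1-o(1))2^{-n/2}$.*

The lower bounds in (11) are known [9]. The matching upper bounds and the states are the contribution of this paper.

## 4. The Asymptotic Solution

We first reduce the problem to finding states with nearly constant $|\langle E\rangle|$. We then construct sets $S\subset\mathbb F_2^r$ such that almost every vector is the sum of exactly one pair from $S$. Finally we turn these sets into states. In Sections 4.2–4.4, dimensions and linear maps are over $\mathbb F_2$ unless we say otherwise.

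### 4.1 From states to assignments

The tools of this subsection come from [9], and we include their short proofs. For an assignment $g$ on $\mathcal X$ put

$$F=\sum_{E\in\mathcal X}g(E)E,\qquad \sigma^2=\operatorname{tr}F^2=d|\mathcal X|.$$

A triple contributes to $\operatorname{tr}F^3$ only if its product is a multiple of $1$. If its first two members anticommute, it cancels against the triple in which they are exchanged. Otherwise it is one of the six orderings of a context, and it contributes $d$ or $-d$ according as $g$ respects or violates that context. Hence

$$\delta(g)=\frac12-\frac{\operatorname{tr}F^3}{12\,d\,\Lambda(\mathcal X)}. \tag{12}$$

By (6),

$$\frac{\sigma^3}{12\,d\,\Lambda(\mathcal X)}=\begin{cases}(1+o(1))\,d^{-1/2}&\text{for }W,\\ (\sqrt2+o(1))\,d^{-1/2}&\text{for }Q^\pm.\end{cases} \tag{13}$$

We always have $\operatorname{tr}F^3\le\sigma^3$. On $Q^-$ we also have $\bar F=JFJ$, so $F$ commutes with the antiunitary map $v\mapsto J\bar v$, whose square is $-1$. Every eigenvalue then has even multiplicity, and $\operatorname{tr}F^3\le2(\sigma^2/2)^{3/2}=\sigma^3/\sqrt2$. This proves the three lower bounds in (11).

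Suppose now that a state satisfies $\sum_{E\in\mathcal X}|\langle E\rangle|\ge\kappa\sigma$, where $0\le\kappa\le1$. Take for $g(E)$ the sign of $\langle E\rangle$, with any choice when $\langle E\rangle=0$. The largest eigenvalue of $F$ is at least $\langle F\rangle\ge\kappa\sigma$, and the squares of the other eigenvalues sum to at most $(1-\kappa^2)\sigma^2$. Therefore

$$\operatorname{tr}F^3\ge\left(\kappa^3-(1-\kappa^2)^{3/2}\right)\sigma^3. \tag{14}$$

For $W$ and $Q^+$ it remains to find states with $\kappa\to1$.

### 4.2 Separating the pairs that have the same sum

Let $K=2^k$. Each nonzero $a\in\mathbb F_2^k$ is the sum of $K/2$ unordered pairs $\{x,x+a\}$. We want extra coordinates that tell these pairs apart without any waste.

A *separating system of order $K$* is a finite vector space $V$ with affine subspaces $B_x$ $(x\in\mathbb F_2^k)$, all of the same dimension, such that

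$$\text{for every }a\ne0,\text{ the sets }B_x+B_{x+a}\text{ have codimension }k-1\text{ and cover }V. \tag{15}$$

For $K=2$ we may take $V=\{0\}$. Given a system of order $K$, we construct one of order $K^2$.

Identify $\mathbb F_2^k$ with the field $\mathbb F_K$, and $\mathbb F_2^{2k}$ with the affine plane $\mathbb F_K^2$. For each line $\ell$ of this plane fix an $\mathbb F_K$-affine bijection $\varphi_\ell:\ell\to\mathbb F_K$. We give every line its own copy of $V$. For a point $z=(z_1,z_2)$ put

$$V'=\mathbb F_K\times\prod_\ell V,\qquad B'_z=\{z_1z_2\}\times\prod_\ell B_{z,\ell},\qquad B_{z,\ell}=\begin{cases}B_{\varphi_\ell(z)}&z\in\ell,\\ V&z\notin\ell.\end{cases} \tag{16}$$

Every point lies on $K+1$ lines, so the $B'_z$ have equal dimension.

Let $a=(a_1,a_2)\ne0$, and let $\ell$ be the line through $z$ and $z+a$. Every other line misses one of these two points, so its coordinate is unrestricted in $B'_z+B'_{z+a}$. Write $b$ for the first coordinate of a vector of $V'$ and $v_\ell$ for its coordinate at $\ell$. The vector lies in $B'_z+B'_{z+a}$ exactly when

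$$b=a_1z_2+a_2z_1+a_1a_2,\qquad v_\ell\in B_{\varphi_\ell(z)}+B_{\varphi_\ell(z+a)}. \tag{17}$$

The codimension is $k+(k-1)=2k-1$, as required.

To check the covering property, fix $a\ne0$ and a vector of $V'$. The solutions $z$ of the first equation in (17) form a line $\ell$ of direction $a$. On this line $\varphi_\ell(z+a)=\varphi_\ell(z)+a'$ for a constant $a'\neq0$. By (15), some $z\in\ell$ also satisfies the second condition.

By induction, *separating systems exist for $K=2,4,16,256,\dots$, hence for arbitrarily large $K$.*

### 4.3 Reaching both parities

The system above will serve in odd dimensions. Even dimensions need one more ingredient. Fix $\varepsilon>0$. We seek two lists $\xi_1,\dots,\xi_m$ and $\xi'_1,\dots,\xi'_m$ in $\mathbb F_2^w$ such that

$$\{\xi_\mu+\xi'_{\mu'}:1\le\mu,\mu'\le m\}=\mathbb F_2^w,\qquad m\le(1+\varepsilon)2^{w/2}. \tag{18}$$

The choice $w=0$, $m=1$ is a solution. To obtain a solution with $w$ odd we borrow an idea of Kabatyanskii and Panchenko [11], namely Hamming codes over an alphabet whose size is close to a power of two.

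By the prime number theorem there are an integer $b$ and an odd prime $p<2^b$ with

$$1\le\gamma:=\frac{2^b-1}{p-1}\le\sqrt{1+\varepsilon}.$$

Since $\log_2p$ is irrational, its positive multiples are dense modulo $1$. There are therefore integers $\tau\ge1$ and $f\ge0$ with

$$2^{f+1/2}\le p^\tau\le\sqrt{1+\varepsilon}\;2^{f+1/2}.$$

Let $T=(p^\tau-1)/(p-1)$, and let $h_1,\dots,h_T$ span the $T$ one-dimensional $\mathbb F_p$-subspaces of $\mathbb F_p^\tau$. Choose any surjection $\chi:\mathbb F_2^b\to\mathbb F_p$. The *syndrome* of a word $(y_1,\dots,y_T)\in(\mathbb F_2^b)^T$ is $\sum_j\chi(y_j)h_j$. Any word can be given any prescribed syndrome by changing at most one block $y_j$.

Let $C$ consist of the words with at most one nonzero block, and let $C'$ be a smallest class of words with a common syndrome. Then $C+C'=\mathbb F_2^{bT}$. With $f'=bT-f-1$ we have

$$|C|=1+\gamma(p^\tau-1)\le(1+\varepsilon)2^{f+1/2},\qquad 1\le|C'|\le 2^{bT}p^{-\tau}\le2^{f'+1/2}.$$

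In particular $f'\ge0$. The sets $C\times\mathbb F_2^{f'}\times\{0\}$ and $C'\times\{0\}\times\mathbb F_2^{f}$ sum to the whole space of odd dimension $w=bT+f'+f=2(f+f')+1$. Each has at most $(1+\varepsilon)2^{w/2}$ members. Listing them, with repetitions in the shorter list, gives (18).

We now combine a separating system of order $K$ with either solution of (18). Order $\mathbb F_2^k$ in any way and put

$$H=\mathbb F_2^k\times V\times\prod_{\{x,x'\}}\mathbb F_2^w,$$

with one factor for each unordered pair of distinct elements of $\mathbb F_2^k$. For $x\in\mathbb F_2^k$ and $1\le\mu\le m$, let $A_{x,\mu}\subset H$ be the product of $\{x\}\times B_x$ with the following factors:

- $\{\xi_\mu\}$ at each pair $\{x,x'\}$ with $x<x'$;
- $\{\xi'_\mu\}$ at each pair $\{x,x'\}$ with $x>x'$;
- $\mathbb F_2^w$ at each pair that does not contain $x$.

These $M=Km$ affine subspaces have equal dimension. Call $(x,\mu)$ and $(x',\mu')$ *adjacent* when $x\ne x'$.

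For $x<x'$, the sum $A_{x,\mu}+A_{x',\mu'}$ is cut out by three conditions. The first coordinate is $x+x'$, the second lies in $B_x+B_{x'}$, and the coordinate at $\{x,x'\}$ is $\xi_\mu+\xi'_{\mu'}$. All the adjacent sums thus have the same codimension $s$, where

$$s=2k-1+w,\qquad M\le(1+\varepsilon)2^{(s+1)/2}. \tag{19}$$

By (15) and (18), *the adjacent sums cover every vector of $H$ whose first coordinate is nonzero, and $s$ can be given either parity.*

### 4.4 Removing the multiplicities

A vector in an adjacent sum may still have many representations. We remove them, for all adjacent pairs together, by passing to a larger space.

Renumber the subspaces as $A_j=a_j+U_j$ for $1\le j\le M$, with $U_j$ linear. Put $v=\dim H$ and $u=\dim U_j$. For adjacent $j,l$, the intersection $U_j\cap U_l$ has dimension $\nu=2u-v+s$.

Take any $h\ge vM$ and let $L=\mathbb F_{2^h}=\mathbb F_2(\theta)$. Let $\iota$ be a linear bijection from $H$ onto the span of $1,\theta,\dots,\theta^{v-1}$, and put $t_j=\theta^{v(j-1)}$. The subspaces $t_j\iota(H)$ then form a direct sum. For adjacent $j,l$ define the $\nu$-dimensional space

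$$D_{jl}=D_{lj}=\{(z,(t_j+t_l)\iota(z)):z\in U_j\cap U_l\}\subset U_j\times L. \tag{20}$$

For fixed $j$, the spaces $D_{jl}$ form a direct sum. Indeed, if $\sum_{l}(t_j+t_l)\iota(z_l)=0$, with $l$ running over the indices adjacent to $j$, the component in $t_l\iota(H)$ gives $z_l=0$.

We can therefore choose a linear map $\lambda_j:U_j\times L\to\mathbb F_2^\nu$ that is bijective on $D_{jl}$ for each adjacent $l>j$ and zero on $D_{jl}$ for each adjacent $l<j$. In $\tilde H=H\times L\times L\times\mathbb F_2^\nu$ define

$$\tilde U_j=\{(z,\ y,\ t_jy+t_j^2\iota(z),\ \lambda_j(z,y)):z\in U_j,\ y\in L\},\qquad \tilde A_j=(a_j,0,0,0)+\tilde U_j. \tag{21}$$

Lifting by the lines $y\mapsto t_jy$ is a device from Davydov's constructions of covering codes [12]. The two further terms in (21) let us lift subspaces in place of points. The space $\tilde H$ has dimension

$$r=v+2h+\nu=2(u+h)+s,$$

and each $\tilde U_j$ has dimension $u+h=(r-s)/2$.

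Let $j,l$ be adjacent and take a vector of $\tilde U_j\cap\tilde U_l$. Its first coordinate $z$ lies in $U_j\cap U_l$. Its third coordinate gives $(t_j+t_l)y=(t_j+t_l)^2\iota(z)$, so $(z,y)\in D_{jl}$. Its fourth gives $\lambda_j(z,y)=\lambda_l(z,y)$. One of these two maps is zero on $D_{jl}$ and the other is injective there, so the vector is zero.

It follows that $\tilde A_j+\tilde A_l$ has dimension $r-s$. It lies in the preimage of $A_j+A_l$ under the projection $\pi:\tilde H\to H$, and that preimage has the same dimension. Hence

$$\tilde A_j+\tilde A_l=\pi^{-1}(A_j+A_l). \tag{22}$$

By (19), the union of the $\tilde A_j$ has at most $M2^{(r-s)/2}\le(1+\varepsilon)2^{(r+1)/2}$ points. By (22), its pairwise sums cover everything outside a subspace of codimension $k$. That subspace is the sum of two subspaces of dimension at most $(r-k+1)/2$. Adjoining both, we obtain a set $S\subset\mathbb F_2^r$ with

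$$S+S=\mathbb F_2^r,\qquad |S|\le\left(1+\varepsilon+\frac2{\sqrt K}\right)2^{(r+1)/2}. \tag{23}$$

Every large $h$ and both parities of $s$ are allowed, so (23) holds for every sufficiently large $r$.

From now on let $S$ be a smallest set with $S+S=\mathbb F_2^r$. Counting pairs gives $\binom{|S|}2\ge2^r-1$, so $|S|^2\ge2^{r+1}$. Since $\varepsilon$ and $1/K$ can be arbitrarily small in (23),

$$|S|=(1+\eta_r)\,2^{(r+1)/2},\qquad 0\le\eta_r\to0. \tag{24}$$

Call a nonzero vector *simple* if it is the sum of exactly one unordered pair from $S$, and let $\rho_r2^r$ be the number of simple vectors. Every other nonzero vector uses at least two pairs, so

$$\rho_r2^r+2(2^r-1-\rho_r2^r)\le\tfrac12|S|^2.$$

Thus *almost every vector is simple:*

$$\rho_r\ge2-(1+\eta_r)^2-2^{1-r}\longrightarrow1. \tag{25}$$

### 4.5 The states

First take $r=n$ and the real state $|S|^{-1/2}\sum_{x\in S}|x\rangle$. Superpositions over sets with distinct pairwise sums have been studied for their nonstabilizerness in [13].

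Let $a=x+x'$ be simple, with $x,x'\in S$. There are $d/2$ real symmetric basic elements with shift $a$. By (3), only the pair $x,x'$ contributes to their mean values, which equal $\pm2/|S|$. Consequently

$$\sum_{E\in Q^+}|\langle E\rangle|\ge\frac{\rho_n}{1+\eta_n}\left(\frac{d^3}2\right)^{1/2}. \tag{26}$$

By (6), this gives $\kappa\to1$ for $Q^+$.

A real state has mean value zero on every imaginary basic element, so it cannot serve for $W$. We attach a second register whose matrix elements have real and imaginary parts of equal size.

Let $N$ be odd, and identify $\mathbb F_2^N$ with $\mathbb F_{2^N}$ through a basis $\beta_1,\dots,\beta_N$. For $t\in\mathbb F_{2^N}$ let $G_t$ be the symmetric integer matrix with entries $\operatorname{Tr}(t\beta_j\beta_l)\in\{0,1\}$, where $\operatorname{Tr}$ is the field trace. The residue $q_t(y)=y^TG_ty \bmod 4$ depends only on $y$ modulo $2$, and

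$$q_t(y+z)=q_t(y)+q_t(z)+2\operatorname{Tr}(tyz)\pmod4.$$

We use the unit vectors

$$\alpha_t=2^{-N/2}\sum_yi^{\,q_t(y)}|y\rangle, \tag{27}$$

which come from the standard mutually unbiased bases [14].

Let $t\ne t'$, and let $E$ be any basic element of $N$ spins, with labels $a,c$. By (3), $\langle\alpha_t|E|\alpha_{t'}\rangle$ is a power of $i$ times $2^{-N}Z$, where

$$Z=\sum_yi^{\,q(y)},\qquad q(y)=q_{t'}(y)-q_t(y)+2\operatorname{Tr}(tay)+2\,c\cdot y .$$

Since $q(y+z)-q(y)=q(z)+2\operatorname{Tr}((t+t')yz)$ modulo $4$,

$$|Z|^2=\sum_zi^{\,q(z)}\sum_y(-1)^{\operatorname{Tr}((t+t')yz)}=2^N.$$

A Gaussian integer of norm $2^N$ is a unit times $(1+i)^N$. Because $N$ is odd, we conclude that

$$\langle\alpha_t|E|\alpha_{t'}\rangle=2^{-(N+1)/2}(\pm1\pm i). \tag{28}$$

Given a large $n$, choose the odd $N$ with $n/2\le N<n/2+2$ and put $r=n-N$. Take $S\subset\mathbb F_2^r$ as in (24). Since $r\le N$, there is an injection $x\mapsto t(x)$ of $S$ into $\mathbb F_{2^N}$. Define the unit vector

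$$\psi=\frac1{\sqrt{|S|}}\sum_{x\in S}|x\rangle\otimes\alpha_{t(x)}. \tag{29}$$

Consider a basic element $E'\otimes E''$ in which $E'$ acts on the first $r$ spins and has a simple shift $x+x'$. Only the two conjugate terms coming from $x,x'\in S$ survive in its mean value. The factor $\langle x|E'|x'\rangle$ is a power of $i$, so (28) and (24) give

$$\langle E'\otimes E''\rangle=\frac2{|S|}\operatorname{Re}\Big(\langle x|E'|x'\rangle\,\langle\alpha_{t(x)}|E''|\alpha_{t(x')}\rangle\Big)=\pm\frac{2^{-n/2}}{1+\eta_r}. \tag{30}$$

This holds for a fraction $\rho_r\to1$ of all the basic elements, which proves the last assertion of the theorem. Summing, we find

$$\sum_{E\in W}|\langle E\rangle|\ge\frac{\rho_r}{1+\eta_r}\,d^{3/2}, \tag{31}$$

so $\kappa\to1$ for $W$ as well.

### 4.6 The optimal assignments

Take the signs of the mean values in the two states just constructed. Equations (12)–(14), together with (26) and (31), give the upper bounds in (11) for $Q^+$ and $W$.

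For $Q^-$ we use the usual averaging argument [8, 9]. The Clifford unitaries permute the basic elements up to sign. They induce the whole symplectic group, so by Witt's theorem they are transitive on the contexts of $W$.

Let $g$ be optimal on $W$. For a Clifford unitary $U$ with $UEU^\dagger=\pm E'$, define $g^U(E)=\pm g(E')$ with the same sign. Then $g^U$ violates a context exactly when $g$ violates its image. For uniformly random $U$, each context of $Q^-$ is therefore violated with probability $\delta(W)$. Hence $\delta(Q^-)\le\delta(W)$, which meets the lower bound of Section 4.1. The theorem is proved.

## 5. Conclusion

For two spins, relations (7) and (8) show that some product rule must fail. For many spins, (11) says how many must fail. Values chosen at random respect half of the rules on average, and the best elements of reality exceed one half by $(1+o(1))2^{-n/2}$.

This can be read as an EPR experiment, through the standard constraint–variable game [15]. One observer receives a random context and must announce three signs with the correct product. A distant observer receives a random member of that context and must announce the same sign for it. With $n$ singlets they always succeed. In a deterministic local model the second observer follows an assignment $g$, and the first can match all three values on a respected context but only two on a violated one. The best local probability of success is therefore

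$$1-\frac{\delta(W)}3=\frac56+\frac{1+o(1)}3\,2^{-n/2}. \tag{32}$$

The states (29) also settle two related quantities asymptotically.

- By (4) and (31), the maximum of $\sum_E|\langle E\rangle|$ is $(1-o(1))2^{3n/2}$. Equivalently, the largest stabilizer Rényi entropy of order $\frac12$ [16] is $n-o(1)$ bits.
- McNulty, Facchi and Pascazio [17] show that the noisy measurements $(1\pm\zeta E)/2$, for $E\in W$, are jointly measurable exactly when some ensemble of states has average $|\langle E\rangle|$ at least $\zeta$ for every $E$. This forces $\zeta\le(d+1)^{-1/2}$. The Clifford group is transitive on $W$, so the Clifford orbit of (29) reaches this bound up to a factor $1-o(1)$.

Equation (24) has a meaning in coding theory. Taking the nonzero members of $S$ as the columns of a parity-check matrix gives binary linear codes of covering radius two whose density tends to $1$. This is the statement $f(2)=1$ in Green's Problem 40, for which [18] gives $f(2)\le2601/2048$. The very recent preprint [19] also concerns covering densities and that problem. We have seen only part of it, so we make no claim of priority for this coding corollary. Our proof does not rely on it.

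The result is asymptotic, and our construction converges slowly. Induction in (16) gives $\dim V\le K^2-2K$, so (23) holds with $\varepsilon=0$ for every odd $r\ge3K^3$. Choosing the largest available $K$ shows that the $o(1)$ for $W$ in (11) is $O(n^{-1/12})$ when $n$ is even. The exact values of $\delta(W)$ for $n\ge5$ remain open.

**References**

[1] A. Einstein, B. Podolsky, N. Rosen, Can quantum-mechanical description of physical reality be considered complete?, Phys. Rev. 47, 777, 1935.

[2] A. Peres, Recursive definition for elements of reality, Found. Phys. 22, 357, 1992; Incompatible results of quantum measurements, Phys. Lett. A 151, 107, 1990.

[3] E. Conte, A quantum like interpretation and solution of Einstein, Podolsky, and Rosen paradox in quantum mechanics, arXiv preprint, November 2007.

[4] J. W. P. Hirschfeld, J. A. Thas, General Galois Geometries, Springer, 2016.

[5] N. D. Mermin, Simple unified form for the major no-hidden-variables theorems, Phys. Rev. Lett. 65, 3373, 1990.

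[6] A. Cabello, Proposed test of macroscopic quantum contextuality, arXiv:1002.3135.

[7] H. de Boutray, F. Holweck, A. Giorgetti, P.-A. Masson, M. Saniga, Contextuality degree of quadrics in multi-qubit symplectic polar spaces, J. Phys. A 55, 475301, 2022.

[8] A. Muller, M. Saniga, A. Giorgetti, F. Holweck, C. Kelleher, A new heuristic approach for contextuality degree estimates and its four- to six-qubit portrayals, arXiv:2407.02928;
Z. Li, A. Gupta, V. Ganesh, Contextuality degrees of the four-qubit Pauli space and its quadrics, arXiv:2610.26465.

[9] W. Robert, S. Arivudai Nambi, C. J. Mahibha, M. Saniga, Contextuality degrees of multi-qubit Pauli configurations as cubic traces, arXiv:2612.42128, and the work of Jonah, Donahue and Ye cited there.

[10] S. G. Hoggar, 64 lines from a quaternionic polytope, Geom. Dedicata 69, 287, 1998;
C. Godsil, A. Roy, Equiangular lines, mutually unbiased bases, and spin models, European J. Combin. 30, 246, 2009.

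[11] G. A. Kabatyanskii, V. I. Panchenko, Packings and coverings of the Hamming space by unit spheres, Probl. Peredachi Inf. 24, no. 4, 1988.

[12] A. A. Davydov, Construction of linear covering codes, Probl. Peredachi Inf. 26, no. 4, 38–55, 1990.

[13] Y. Liu, K.-M. Xu, Quantifying nonstabilizerness of quantum codes from difference structure and cubic phases, arXiv:2608.22017.

[14] W. K. Wootters, B. D. Fields, Optimal state-determination by mutually unbiased measurements, Ann. Phys. 191, 363, 1989;
A. R. Calderbank, P. J. Cameron, W. M. Kantor, J. J. Seidel, $\mathbb Z_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean line-sets, Proc. London Math. Soc. 75, 436, 1997.

[15] R. Cleve, R. Mittal, Characterization of binary constraint system games, arXiv:1209.2729.

[16] L. Leone, S. F. E. Oliviero, A. Hamma, Stabilizer Rényi entropy, Phys. Rev. Lett. 128, 050402, 2022.

[17] D. McNulty, P. Facchi, S. Pascazio, Compatibility of Pauli observables, arXiv:2611.06592.

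[18] A. A. Davydov, S. Marcugini, F. Pambianco, S. Wu, Further results on binary linear covering codes and saturating sets in projective spaces, arXiv:2609.16078;
B. Green, 100 open problems, manuscript, Problem 40.

[19] M. Liu (first author), The minimum density of binary covering codes, arXiv:2612.45940.
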